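\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{A Law of the Few for Network Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the network creation game, $n$ players buy links at price $\alpha$ to shorten their distances to each other, and free ride on the links that others buy. We show that, if $\alpha\geq n$, the number of players who lie on a cycle of an equilibrium network is bounded by an absolute constant. This proves the biconnected component conjecture of \`Alvarez and Messegu\'e. More generally, if $\alpha\geq n-n/2^{B\sqrt{\log_2 n}}$, for an absolute constant $B$, that number is $O(1+\max\{n-\alpha,0\})$, and this order is attained. Throughout this range the price of anarchy is constant. Earlier constant bounds for expensive links required $\alpha>(1+\gamma)n$ for a fixed $\gamma>0$.
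\end{abstract}

\section{Introduction}

Links are often public goods. When an Internet provider pays for a connection, its neighbors obtain shorter routes at no charge. The same happens when a firm opens a trade route, or when a researcher keeps in touch with a distant group. Everybody would like the network to be well connected, and everybody would like somebody else to pay for it.

The network creation game of \cite{fab} is a standard model of this tension. Each of $n$ players buys links at a price $\alpha$, and also bears the sum of her distances to the others. Some links are needed to keep the network connected. The remaining ones lie on cycles and only provide shortcuts. How many players take part in providing them when links are expensive?

The \emph{tree conjecture} answers that nobody does if $\alpha>n$. It has been confirmed for $\alpha>2n$ \citep{dv}. \cite{am19} proposed the weaker \emph{biconnected component conjecture}: if $\alpha>n$, every biconnected component of an equilibrium network has at most a constant number of players. They proved it for $\alpha>(1+\gamma)n$, with a constant that depends on $\gamma>0$, and deduced that the price of anarchy is bounded in that range (see also \citealp{am23}). For prices closer to $n$, the best bound on the price of anarchy has remained the $2^{O(\sqrt{\log n})}$ of \cite{dem}.

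We make two contributions. First, we prove the biconnected component conjecture. If $\alpha\geq n$, every equilibrium network is a tree apart from a bounded number of players. We also describe what happens just below $n$, where the largest possible number of players on cycles is of order $n-\alpha$. Second, we show that the price of anarchy is bounded by an absolute constant for all $\alpha\geq n-n/2^{B\sqrt{\log_2 n}}$. This range contains all the prices covered by the tree conjecture, as well as prices at which cycles do arise.

Our first result has a parallel in \cite{km}. In their local public good game, a player evaluates a link by its effect on her \emph{net social income}, which adds the spillovers she receives to her wealth and subtracts what she spends on links. Since any large contributor can free ride on any other, large contributors are tied together in a core. Counting the links that this core requires then shows that it is small, which is a version of the law of the few of \cite{gg}.

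In our game, the public good is proximity. The large contributors are now the players who pay for two links on cycles. Each of them could free ride on another, either by linking to her or by copying her links. These options force almost all of them into a forest. Almost everybody else pays for at most one link on a cycle, and a count shows that these links cannot support a large forest. The results of \cite{km} do not apply directly, because here a spillover is not a single number: what a neighbor offers depends on the destination and on one's other neighbors.

Our work adds to a long literature on expensive links. Equilibria were shown to be trees for $\alpha\geq 12n\lceil\log_2 n\rceil$ by \cite{alb}, and then above successively smaller multiples of $n$ by, among others, \cite{ms}, \cite{mmm}, \cite{bl} and \cite{dv}. A recurring tool in this literature, and in \cite{am19}, is the deviation that trades two links for one link to a central player. We use it too. It saves $\alpha$ and can cost $n$, so it ceases to be profitable as $\alpha$ falls to $n$. Our argument draws its information from the fact that the player is then almost indifferent.\footnote{We borrow two further tools. Lemma \ref{growth} is the ball-growing argument of \cite{dem}, as adapted to biconnected components by \cite{am19}. The observation that a player of degree two who receives a link must have many players attached to her appears, for example, in \cite{dv}.}

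For cheaper links, the price of anarchy is bounded if $\alpha\leq n^{1-\gamma}$ \citep{dem}, but \cite{abgl} have recently shown that it is unbounded along a sequence with $\alpha=o(n)$. They also point out the force of the copying deviation, as an obstacle that their construction has to avoid. \cite{sch} asks whether the price of anarchy can be unbounded at $\alpha=Cn$ for a constant $C$, and \cite{abgl} record that this is open for $0<C\leq 1$. We give a negative answer for $C=1$. We do not settle the case $C<1$, nor the tree conjecture itself.

We present the game in Section \ref{model} and characterize its equilibria in Section \ref{main}. Section \ref{eff} turns to efficiency, and Section \ref{concl} lists what remains open. Proofs are collected in the appendix.

\section{Model}\label{model}

\noindent\textbf{Players and strategies.} The set of players is $N=\{1,\dots,n\}$, with $n\geq 3$. Player $i$ chooses a set $g_i\subseteq N\setminus\{i\}$. If $j\in g_i$, then $i$ \emph{sponsors} a link to $j$, and $j$ \emph{receives} it.

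\smallskip
\noindent\textbf{Network.} Players $i$ and $j$ are neighbors in the undirected graph $G$ if $j\in g_i$ or $i\in g_j$. We write $d(i,j)$ for their distance in $G$, and call a shortest path a \emph{geodesic}. The \emph{core} is the set of players who lie on a cycle. A \emph{block}, or biconnected component, is a maximal $2$-connected subgraph with at least three members. The core is the union of the blocks. A \emph{connector} of a block is a member who has exactly two neighbors in the block and sponsors both links. These neighbors are her \emph{targets}.

\smallskip
\noindent\textbf{Payoffs.} For a price $\alpha>0$, player $i$ minimizes
\[
\alpha|g_i|+\sum_{j\in N}d(i,j).
\]

\noindent\textbf{Equilibrium.} We study pure Nash equilibria. In equilibrium, $G$ is connected and each link has a single sponsor.

\smallskip
\noindent\textbf{Social cost.} The social cost is the sum of the players' costs. The \emph{price of anarchy} is the largest ratio between the social cost of an equilibrium and the minimum social cost.

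\smallskip
Our results concern the following prices, where $B$ is a sufficiently large absolute constant.
\begin{assumption}\label{price}
$\alpha\geq n-n/2^{B\sqrt{\log_2 n}}$.
\end{assumption}
This holds whenever $\alpha\geq n$. For fixed $\gamma>0$ and large $n$, it also holds whenever $\alpha\geq n-n^{1-\gamma}$.

\smallskip
\noindent\textbf{Discussion and interpretation.} Fix an equilibrium and a block $H$. Each player has a unique nearest member of $H$, through whom all her paths to $H$ pass. Draw a player uniformly at random, and let $t$ be her nearest member. We call $t$ the \emph{destination}, and note that $\PP(t=v)\geq 1/n$ for all $v\in H$. Write
\[
f_v=d(v,t),\qquad \mu=\min_{v\in H}\E f_v,\qquad c=\alpha/n.
\]
Let $\eta_v$ be the number of links that $v$ sponsors in $H$. If $v$ changes only her links to members of $H$, her cost changes by $n$ times the change in $c\eta_v+\E f_v$. When we work in a block, links, neighbors and degrees always refer to that block.

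A pure free rider, with a single link to the best placed member, would be at average distance about $\mu+1$. We measure the \emph{net social income} of $v$ against this benchmark:
\[
\omega_v=(\mu+1-\E f_v)-c(\eta_v-1).
\]
The first term is the spillover that $v$ enjoys beyond the benchmark, and it is at most $1$. The second is what she spends beyond one link. When $c$ is close to $1$, a second link therefore absorbs all the spillover that the network can offer.

\section{Main Analysis}\label{main}

Fix a block $H$, and let $\Delta\geq 2$ be its diameter plus one. We begin with a lower bound on its size.

\begin{lemma}\label{growth}
There are absolute constants $\kappa>0$ and $\Delta_0$ such that, if $\alpha\leq 4n$ and $\Delta\geq\Delta_0$, at least $2^{\kappa(\log_2\Delta)^2}$ members of $H$ are not connectors.
\end{lemma}

The rest of the analysis gives an upper bound that is polynomial in $\Delta$. Put $\varepsilon=(M\Delta)^{-4}$, where $M$ is a large absolute constant, and suppose that
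\begin{equation}\label{c}
c\geq 1-\varepsilon.
\end{equation}
We will derive \eqref{c} from Assumption \ref{price}. By \emph{few} we mean at most $\Delta^{O(1)}$, with an absolute constant in the exponent. A member $v$ is \emph{heavy} if $\PP(t=v)>\varepsilon$, so few members are heavy. Let $T$ be the set of members who sponsor exactly two links. A player $x\in T$ is \emph{regular} if she is not heavy and $\E f_x\leq\mu+2\varepsilon$.

\begin{lemma}\label{income}
Suppose that \eqref{c} holds.\\
(i) Few members sponsor three or more links, and few members of $T$ are not regular.\\
(ii) If $|T|\geq 16\Delta^2/\varepsilon$, then $\E\min\{f_p,f_q\}\geq\mu-1-\varepsilon$ for all $p,q\in H$.
\end{lemma}
Part \textit{(i)} holds because most players can secure a net social income close to zero by free riding. Part \textit{(ii)} bounds the spillover from any pair of members: if a pair offered more, some player in $T$ would move her two links there.

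\begin{lemma}\label{sources}
If \eqref{c} holds, all but few members of $T$ are connectors.
\end{lemma}
Intuitively, a player in $T$ who also receives a link would keep it after trading her own two links for one. She could then free ride profitably on another player in $T$, unless the link she receives is almost useless to her. In that case, however, the sponsor of that link, or a neighbor of the sponsor, wants to deviate.

If $T$ has few members, $H$ is close to a cycle and is easy to handle. The next two lemmas treat the other case, in which
\begin{equation}\label{many}
|T|\geq 16\Delta^2/\varepsilon\quad\text{and some connector is regular.}
\end{equation}
Let $V$ be the set of members other than the regular connectors. Two players are \emph{partners} if they are the targets of a regular connector. Partnership defines a simple graph $F$ on $V$. Choose a regular connector $\rho$ who minimizes $\E f_\rho+2\PP(t=\rho)$, let $a$ and $b$ be her targets, and call $h(v)=d(\rho,v)$ the \emph{level} of $v$.

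\begin{lemma}\label{forest}
If \eqref{c} and \eqref{many} hold, $F$ is a forest. Its trees can be rooted so that $a$ is the parent of $b$, every other child of $a$ or $b$ is at level $2$ or $3$, and every child $v$ of a player $u\notin\{a,b\}$ has $h(v)=h(u)+2$.
\end{lemma}
The reason is that a distant connector would copy the links of $\rho$, unless $\rho$ relies on her to reach somebody.

A link is \emph{direct} if both its ends are in $V$. Every link sponsored by a player in $V$ is direct. For $v\in V$, let $\inn(v)$ and $\out(v)$ be the numbers of direct links that $v$ receives and sponsors, and let $j(v)$ be her number of partners. Her \emph{type} is $(\inn(v),\out(v),j(v))$. Let $X_0$ be the set of players in $V$ who are heavy or sponsor at least two links. Let $X$ consist of $X_0$ and of everybody reached from $X_0$ by following one or two links from sponsor to recipient. Players in $V\setminus X$ are \emph{ordinary}.

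\begin{lemma}\label{local}
Suppose that \eqref{c} and \eqref{many} hold. Then $X$ has few members, and every ordinary player $u$ has the following properties.\\
(i) $\inn(u)+\out(u)+j(u)\geq 3$.\\
(ii) If $u$ has type $(1,1,1)$, the sponsor $y$ of the direct link she receives has $j(y)=0$ and $\inn(y)\geq 2$. If $\inn(y)=2$, some player $y'$ who links to $y$ has $j(y')=0$.\\
(iii) Suppose that $u$ has type $(0,1,2)$ and partners $v$ and $v'$. If $j(v)\geq 2$ and $v'$ is ordinary, then $\out(v')=0$.
\end{lemma}
These restrictions imply, with few exceptions, that each branch of the forest receives more direct links than it sponsors. The deficit must be covered from the preceding level, where most players pay for at most one link. Hence the levels can hardly grow, and we obtain the following characterization.

\begin{proposition}\label{char}
If \eqref{c} holds, all but $\Delta^{O(1)}$ members of $H$ are connectors.
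\end{proposition}

\subsection{Large Societies}

Lemma \ref{growth} and Proposition \ref{char} are compatible only if $\Delta$ is bounded. This leads to our main result.

\begin{proposition}\label{lotf}
There is an absolute constant $K$ such that, under Assumption \ref{price}, every Nash equilibrium has the following properties.\\
(i) The core has at most $K(1+\max\{n-\alpha,0\})$ players.\\
(ii) All but at most $K$ core players are connectors.\\
(iii) If the core is not empty, the diameter of $G$ is at most $K$.
\end{proposition}

\begin{corollary}\label{conj}
If $\alpha\geq n$, at most $K$ players lie on cycles in any Nash equilibrium. In particular, the biconnected component conjecture is true.
\end{corollary}
This is a strong form of the law of the few, since it bounds the number of core players and not just their share of the population. It also shows that the core of any counterexample to the tree conjecture belongs to a fixed finite list of graphs.

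The term $n-\alpha$ in Proposition \ref{lotf} cannot be improved. The next result extends the equilibrium with $\alpha=n-3$ of \cite{mmm}.

\begin{proposition}\label{tight}
For all integers $m\geq 3$ and $s\geq 2$, the game with $n=2s+m$ and $\alpha=n-m$ has a Nash equilibrium whose core has $m+2$ players.
\end{proposition}
Thus the bound in Corollary \ref{conj} survives a bounded reduction of the price below $n$, but not an unbounded one.

\section{Efficiency}\label{eff}

A small core keeps both the number of links and the distances low, so free riding has a limited social cost.

\begin{corollary}\label{poa}
Under Assumption \ref{price}, the price of anarchy is bounded by an absolute constant.
\end{corollary}
The tree conjecture would give this conclusion for $\alpha>n$, because equilibrium trees cost less than five times the optimum \citep{fab}. Corollary \ref{poa} obtains it unconditionally and for a larger set of prices. In particular, any sequence of games with a diverging price of anarchy must eventually have $n-\alpha>n/2^{B\sqrt{\log_2 n}}$.

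\section{Conclusions}\label{concl}

We have studied who provides shortcuts when a link costs about as much as moving one step closer to everybody. Players who pay for two links on cycles are then almost indifferent between doing so and free riding. This indifference shapes the network so tightly that, for $\alpha\geq n$, only a bounded number of players lie on cycles.

Two questions remain. Our constant $K$ is very large, and the tree conjecture asks whether the core is in fact empty for $\alpha>n$. Moreover, we need the gap between $\alpha/n$ and $1$ to be polynomially small in the diameter, because a player who drops a link may face long detours to rare destinations. Controlling these detours is the main obstacle to extending our argument to $\alpha=Cn$ with a fixed $C<1$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix: Proofs}

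\noindent\textbf{Preliminaries.} Given $t$, a neighbor $u$ of $y$ is \emph{below} $y$ if $f_u=f_y-1$, and \emph{above} $y$ if $f_u=f_y+1$. Player $y$ \emph{depends} on $u$ if $u$ is her only neighbor below her. A geodesic from $q$ to $t$ can contain $y\neq q$ only if $f_q=f_y+d(q,y)$. In particular, it avoids $y$ if $f_q\leq f_y$. If a deviation asks a player to link to somebody who remains her neighbor anyway, she skips the purchase, which only lowers her cost. We use the following five facts, of which (b) and (d) assume \eqref{c}.

\smallskip
\noindent(a) \emph{Detours.} Suppose that a member drops at most three links, possibly buys others, and keeps some neighbor. Then $H$ stays connected, as it is $2$-connected, and all its distances are below $8\Delta$. Indeed, a shortest-path tree of the old graph breaks into at most four subtrees, each of diameter at most $2\Delta-2$.

For each $p\in H$, fix a shortest-path tree rooted at $p$. Let $\lambda_p(x)$ be the probability that its path from $p$ to $t$ contains $x$. Then $\lambda_p(p)=1$ and $\sum_x\lambda_p(x)\leq\Delta$. If $x\neq p$ links to $p$ in a deviation as above, her new distance to $t$ is at most $1+f_p$ outside an event of probability $\lambda_p(x)$.

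\smallskip
\noindent(b) \emph{Every link is used.} If $y$ drops her link to $u$, her distance to $t$ rises only when she depends on $u$. Hence $c\leq 8\Delta\,\PP(y\text{ depends on }u)$, and so
\begin{equation}\label{use}
\PP(y\text{ depends on }u)\geq 1/(9\Delta).
\end{equation}
These events are disjoint for different $u$, so each member sponsors at most $9\Delta$ links.

\smallskip
\noindent(c) \emph{Swaps.} If $y$ sponsors a link to $u$, and $q\neq y$ is a neighbor of $u$, then
\begin{equation}\label{swap}
\PP(f_q=f_y-2)\leq\PP(y\text{ depends on }u,\text{ and }q\text{ is above }u).
\end{equation}
To see this, let $y$ move her link from $u$ to $q$. She gains one step on the event on the left. She can lose only when she depends on $u$. In that case $f_q\leq f_y$, so her new distance is at most $1+f_q$. She therefore loses at most one step, and only if $q$ is above $u$.

\smallskip
\noindent(d) \emph{A member who receives a link and is not heavy has degree at least three.} Suppose that $u$ has only the neighbors $y$ and $q$, and that $y$ sponsors the link to $u$. When $y$ depends on $u$, either $t=u$ or $f_q=f_y-2$. The right side of \eqref{swap} is at most $\PP(t=u)$. By \eqref{use}, $2\PP(t=u)\geq 1/(9\Delta)$, so $u$ is heavy.

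\smallskip
\noindent(e) \emph{Connectors.} If $x$ is a connector with targets $u$ and $v$, then $|f_u-f_v|\leq 2$, and $f_x=1+\min\{f_u,f_v\}$ unless $t=x$. Therefore
\begin{equation}\label{ident}
2\E f_x+4\PP(t=x)=\E f_u+\E f_v+\E\bigl(2-|f_u-f_v|\bigr).
\end{equation}

\pf{Lemma \ref{growth}} Let $\nu(k)$ be the minimum, over $u\in H$, of the number of non-connectors within distance $k$ of $u$. No two connectors are neighbors, so $\nu(1)\geq 1$. Fix $k\geq 1$ with $16k+18<\Delta-1$, and fix $u\in H$.

First, $\PP(f_u\leq 4k)\leq 1/2$. Otherwise, any member $v$ would gain at least $d(u,v)-8k-1$ steps with probability above $1/2$ by linking to $u$. As $c\leq 4$, this gives $d(u,v)\leq 8k+9$ for all $v$, contrary to the choice of $k$.

Let $S$ be a maximal set of members at distance $4k+1$ from $u$ whose pairwise distances exceed $2k$. By linking to all of $S$, player $u$ gains at least $2k$ steps whenever $f_u>4k$. Hence $k\leq c|S|\leq 4|S|$. The balls of radius $k$ around the members of $S$ are disjoint and lie within distance $6k$ of $u$. So $\nu(6k)\geq k\nu(k)/4$. Applying this for $k=1,6,\dots,6^{\ell-1}$, with $\ell=\log_6\Delta-O(1)$, yields $\nu(6^\ell)\geq 4^{-\ell}6^{\ell(\ell-1)/2}$, which proves the lemma.\done

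\pf{Lemma \ref{income}} \textit{(i)} Let $\E f_r=\mu$. All but at most $8\Delta^2/\varepsilon$ members $x$ have $\lambda_r(x)\leq\varepsilon/(8\Delta)$. Suppose that such an $x$ has $\eta_x\geq 2$, and let her replace $\ell=\min\{\eta_x,3\}$ of her links by one link to $r$. By (a),
\[
(\ell-1)c+\E f_x\leq 1+\mu+\varepsilon.
\]
Since $\E f_x\geq\mu$ and $c\geq 1-\varepsilon$, we must have $\ell=2$. The inequality then reads $\omega_x\geq-\varepsilon$, and gives $\E f_x\leq\mu+2\varepsilon$. So $x$ is regular unless she is heavy.

\textit{(ii)} Some $x\in T$ has $\lambda_p(x)+\lambda_q(x)\leq 2\Delta/|T|\leq\varepsilon/(8\Delta)$. Let her move her two links to $p$ and $q$. By (a), $\mu\leq\E f_x\leq 1+\E\min\{f_p,f_q\}+\varepsilon$.\done

\pf{Lemma \ref{sources}} By Lemma \ref{income}, it is enough to show that few regular players receive a link. For each such player $z$, choose a sponsor $y(z)$ of a link to $z$, and let $A_z$ be the event that $y(z)$ is below $z$. Put $\beta=1/(100\Delta^2)$. For large $M$, we have $\varepsilon\leq\beta^2/12$.

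Suppose that $k$ of these players have $\PP(A_z)\geq\beta$, and take two of them, $z$ and $z'$. Let $z$ replace her two links by a link to $z'$. On $A_z$, her distance does not rise. So, on $A_z\cap\{f_{z'}\geq f_z\}$, her new distance is at most $f_{z'}$, one step less than the bound in (a). It follows that
\[
c+\E f_z\leq 1+\E f_{z'}-\PP(A_z,\ f_{z'}\geq f_z)+8\Delta\lambda_{z'}(z),
\]
and hence $\PP(A_z,\ f_{z'}\geq f_z)\leq 3\varepsilon+8\Delta\lambda_{z'}(z)$. Sum over ordered pairs. If $Y$ is the number of the $k$ events that occur, the left side sums to at least $\E[Y(Y-1)/2]\geq(\beta^2k^2-k)/2$. The right side sums to at most $3\varepsilon k^2+8\Delta^2k$. Thus $k\leq(32\Delta^2+2)/\beta^2$.

Now let $\PP(A_z)<\beta$, and write $y=y(z)$. By \eqref{use}, $\E f_y-\E f_z\geq 1/(9\Delta)-\beta>2\varepsilon$, so $y$ is not regular. By Lemma \ref{income} and (b), for all but few such $z$, player $y$ sponsors no other link. We show that this is impossible.

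Player $y$ has a neighbor $y'\neq z$, who must sponsor the link between them. By \eqref{swap}, $\PP(f_z=f_{y'}-2)\leq\PP(A_z)<\beta$. Let $y$ drop her link. She loses nothing if $f_y\leq f_z$, and at most one step if $f_{y'}\leq f_y$. In the remaining case $f_z=f_{y'}-2$. Therefore $c\leq\PP(f_{y'}\leq f_y)+8\Delta\beta$, and
\[
\PP(f_{y'}>f_y)\leq\varepsilon+8\Delta\beta<1/(9\Delta).
\]
This contradicts \eqref{use} for the link from $y'$ to $y$.\done

\bigskip
\noindent\textbf{Three properties of partners.} Assume \eqref{c} and \eqref{many}. The symbols $\approx$, $\lesssim$ and $\gtrsim$ allow an additive error $O(\varepsilon)$, and \emph{almost always} means outside an event of probability $O(\varepsilon)$. The constants in these errors do not depend on $M$, and we combine only a bounded number of such statements at a time.

For a regular connector, the left side of \eqref{ident} is at most $2\mu+8\varepsilon$. So any partners $u$ and $v$ satisfy
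\begin{equation}\label{half}
\E f_u\approx\E f_v\approx\mu,\qquad\PP(f_v=f_u+2)\approx\PP(f_v=f_u-2)\approx 1/2.
\end{equation}
Write $z^+=\max\{z,0\}$. Since $(f_v-f_p)^+=f_v-\min\{f_v,f_p\}$, Lemma \ref{income}.\textit{(ii)} gives
\begin{equation}\label{pair}
\E(f_v-f_p)^+\lesssim 1\qquad\text{whenever }j(v)\geq 1\text{ and }p\in H.
\end{equation}
Finally, let $u$ and $v$ be partners, let $A=\{f_v=f_u+2\}$, and let $z$ be any neighbor of $u$. On $A$, the difference $f_v-f_z$ equals $3$ if $z$ is below $u$, equals $1$ if $z$ is above $u$, and equals $2$ otherwise. By \eqref{half} and \eqref{pair},
\begin{equation}\label{quarter}
\PP(A,\ z\text{ below }u)\lesssim\PP(A,\ z\text{ above }u),\quad\text{and so}\quad\PP(A,\ z\text{ below }u)\lesssim 1/4.
\end{equation}
If $f_v=f_u-2$, a connector between $u$ and $v$ is below $u$. So, when $u$ depends on a direct neighbor, $A$ almost always occurs. Hence
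\begin{equation}\label{dep}
\PP(u\text{ depends on }z)\lesssim 1/4\qquad\text{if }j(u)\geq 1\text{ and the link }uz\text{ is direct.}
\end{equation}

\pf{Lemma \ref{forest}} Let $x$ be a regular connector with $h(x)\geq 3$. One of her targets, $u$, is at level $h(x)-1$. We claim that the other, $v$, is at level $h(x)+1$, and that $x$ is the only neighbor of $v$ at level $h(x)$.

Otherwise, every destination other than $x$ is reached from $\rho$ by a geodesic that avoids $x$. Let $x$ move her links to $a$ and $b$. Her new distance is at most $f_\rho$ if $t\notin\{x,\rho\}$. It is $2$ if $t=\rho$, and $0$ if $t=x$. By the choice of $\rho$, its expectation is at most
\[
\E f_\rho+2\PP(t=\rho)-h(x)\PP(t=x)\leq\E f_x+(2-h(x))\PP(t=x)<\E f_x,
\]
a contradiction. We make $u$ the parent of $v$. Then $h(v)=h(u)+2\geq 4$, and $v$ obtains only one parent in this way.

The only members at level $1$ are $a$ and $b$, and they are not connectors. So every remaining regular connector is $\rho$ or is at level $2$, and has $a$ or $b$ as a target. We make $a$ the parent of $b$, and each of $a$ and $b$ the parent of her other partners, who are at level $2$ or $3$. Nobody is a partner of both $a$ and $b$, by \eqref{half}, since three numbers cannot differ pairwise by exactly $2$.

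Every edge of $F$ now joins a parent to a child, and nobody has two parents. Levels increase from parent to child, except from $a$, who has no parent, to $b$. Hence $F$ is a rooted forest.\done

\pf{Lemma \ref{local}} By Lemmas \ref{income} and \ref{sources}, $X_0$ has few members, and by (b) so does $X$.

\smallskip
\textit{(i)} If $j(u)=0$, all links of $u$ are direct. She sponsors at most one of them, so she receives one, and (d) applies. Now let $j(u)\in\{1,2\}$, let $v$ be a partner of $u$, and let $A=\{f_v=f_u+2\}$. Almost always $t\neq u$, so that some neighbor is below $u$. A connector between $u$ and a partner $v^*$ is below $u$ only if $f_{v^*}\leq f_u$. Almost always this means that $f_{v^*}=f_u-2$, and then all connectors between them are below $u$.

Choose one connector for each partner other than $v$. Almost always on $A$, a chosen connector or a direct neighbor is below $u$. There are $\inn(u)+\out(u)+j(u)-1$ such players. As $\PP(A)\approx 1/2$, \eqref{quarter} shows that there must be at least two.

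\smallskip
\textit{(ii)} Let $v$ be the partner of $u$, and let $w$ be the player to whom $u$ links. Put $A=\{f_v=f_u+2\}$ and $A'=\{f_v=f_u-2\}$. Almost always on $A$, one of $y$ and $w$ is below $u$. By \eqref{quarter}, each of them accounts for probability $\approx 1/4$, and almost always on $A$ the other one is above $u$. In particular,
\[
Q=A\cap\{w\text{ is below }u,\ y\text{ is above }u\}
\]
has probability $\approx 1/4$. By \eqref{swap} with $q=w$, the event $D$ that $y$ depends on $u$ while $w$ is above $u$ has probability $\gtrsim 1/4$. On $D$ both $y$ and $w$ are above $u$, so $D$ is almost always contained in $A'$.

Let $y$ move her link from $u$ to $v$. On $D\cap A'$ she gains two steps, and on $A'$ she never loses. She can lose only when she depends on $u$, so almost always only on $Q$. She loses at most two steps, because $d(v,u)=2$, and at most one if a neighbor other than $u$ is not above her. Since the move is not profitable,
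\[
1/2\lesssim 2\PP(Q)-\PP(Q,\text{ some neighbor of }y\text{ other than }u\text{ is not above }y).
\]
So, almost always on $Q$, all neighbors of $y$ other than $u$ are above $y$. Thus $y$ depends on $u$ on $D$ and almost always on $Q$, which has total probability $\gtrsim 1/2$. By \eqref{dep}, $j(y)=0$. As $u$ is ordinary, $y\notin X_0$. So $y$ sponsors only one link, and (d) gives $\inn(y)\geq 2$.

Suppose that $y$ receives exactly two links, from $y'$ and $y''$. Almost always on $Q$ we have $f_u=f_{y'}-2$. By \eqref{swap}, the event $D_1$ that $y'$ depends on $y$ while $u$ is above $y$ has probability $\gtrsim 1/4$. On $D_1$, unless $t=y$, player $y''$ is below $y$, so that $f_{y''}=f_{y'}-2$. By \eqref{swap} again, the event $D_2$ that $y'$ depends on $y$ while $y''$ is above $y$ has probability $\gtrsim 1/4$. The events $D_1$ and $D_2$ meet only if $t=y$. Hence $y'$ depends on $y$ with probability $\gtrsim 1/2$, and \eqref{dep} gives $j(y')=0$.

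\smallskip
\textit{(iii)} Define
\[
R=\{f_v=f_{v'}+4\},\qquad L=\{f_v=f_{v'}-4\},\qquad Z=\{f_v=f_{v'}\}.
\]
By \eqref{half}, almost always one of these events occurs. When $f_v=f_u+2$, almost always either the unique direct neighbor of $u$ is below $u$, or $f_{v'}=f_u-2$. By \eqref{quarter}, $\PP(R)\gtrsim 1/4$. Symmetrically, $\PP(L)\gtrsim 1/4$.

Let $v''\neq u$ be a partner of $v$. The path $v'',v,u,v'$ in $F$ has three edges, so almost always $f_{v''}-f_{v'}\in\{\pm 2,\pm 6\}$. Applying \eqref{pair} in both directions gives $\E|f_{v''}-f_{v'}|\lesssim 2$. The difference is therefore almost always $\pm 2$, and by \eqref{half} each sign has probability $\approx 1/2$. In particular, almost always on $R$,
\begin{equation}\label{bypass}
f_{v''}=f_v-2=f_{v'}+2.
\end{equation}

We claim that $d(v'',v')\geq 3$. The distance is clearly at least $2$, so suppose that $v''$ and $v'$ have a common neighbor $s$. She is not a regular connector, because $F$ has no cycle. She does not sponsor both links, because she would then be in $X_0$, whereas $v'$ is ordinary. So one player $p\in\{v',v''\}$ sponsors a link to $s$. If $q$ is the other one, \eqref{swap} gives $1/2\approx\PP(f_q=f_p-2)\leq\PP(f_q=f_p)\approx 0$, which is absurd. This proves the claim.

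When \eqref{bypass} holds, $v$ has a geodesic to $t$ through $v''$, and by the claim it avoids $v'$. On $L$ and $Z$, every geodesic from $v$ to $t$ avoids $v'$.

Now suppose that $v'$ sponsors a link, to a player $z$. Let $W$ be the event that $z$ is below $v'$, and put $p_R=\PP(W\cap R)$ and $p_Z=\PP(W\cap Z)$. By \eqref{pair},
\[
3\PP(R)+2p_R+p_Z\leq\E(f_v-f_z)^+\lesssim 1,
\]
so $2p_R+p_Z\lesssim 1/4$, and hence $5p_R+p_Z\lesssim 5/8$. Let $v'$ move her link from $z$ to $v$. She gains three steps on $L$ and loses nothing outside $W$. Almost always, she loses at most five steps on $W\cap R$ and at most one on $W\cap Z$. On the remaining event she loses less than $8\Delta$. Her expected distance changes by at most $-3/4+5/8+O(\Delta\varepsilon)$, which is negative for large $M$. This is a contradiction.\done

\pf{Proposition \ref{char}} Suppose first that \eqref{many} fails. By Lemmas \ref{income} and \ref{sources}, few members sponsor more than one link. By (b), the number of links of $H$ exceeds the number of its members by few. All degrees are at least two, so few members have a larger degree. A member of degree two who is not a connector receives a link, and so is heavy by (d). This settles the first case.

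Suppose now that \eqref{many} holds. We show that $V$ has few members. Let $e(v)=\inn(v)-\out(v)$, so that $\sum_{v\in V}e(v)=0$. Let $\Lambda$ be the set of ordinary players of type $(1,1,1)$, and define
\[
\chi(v)=\begin{cases}\inn(v)+2&\text{if }v\in X,\\ e(v)+1&\text{if }v\in\Lambda,\\ e(v)&\text{otherwise.}\end{cases}
\]
Then $\chi\geq e$. As $X$ has few members, and they sponsor few links,
\begin{equation}\label{bonus}
\sum_{v\in V}\bigl(\chi(v)-e(v)\bigr)\leq|\Lambda|+\Delta^{O(1)}.
\end{equation}
Ordinary players sponsor at most one link. By Lemma \ref{local}.\textit{(i)}, we therefore have:
\begin{itemize}
\item $\chi(v)\geq-1$ for all $v$, and $\chi(v)\geq 1$ if $j(v)\leq 1$;
\item $\chi(v)\geq 0$ if $j(v)=2$, unless $v$ is ordinary of type $(0,1,2)$;
\item $\chi(v)\geq 3-j(v)$ if $v$ is ordinary and $\out(v)=0$, and $\chi(v)\geq 2$ if $v\in X$.
\end{itemize}

\noindent\emph{Step 1: branches.} Let $\sigma(v)$ be the sum of $\chi$ over $v$ and her descendants in $F$. We claim that, if $v$ is not a root, then $\sigma(v)\geq 0$; that $\sigma(v)\geq 1$ if the parent of $v$ has at least two partners; and that $\sigma(v)\geq 2$ if $v\in X$ or $\out(v)=0$.

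We argue by induction from the leaves. Player $v$ has $j(v)-1$ children. If she has any, then $j(v)\geq 2$, so each of them has $\sigma\geq 1$. Thus $\sigma(v)\geq\chi(v)+j(v)-1$. By the list above, this proves all three claims, except for the second when $v$ is ordinary of type $(0,1,2)$. In that case, if her parent has at least two partners, Lemma \ref{local}.\textit{(iii)} shows that her child is in $X$ or sponsors no link. The child then has $\sigma\geq 2$, and $\sigma(v)\geq 1$ as required.

Every root $v$ also has $\sigma(v)\geq 1$. If $j(v)\leq 1$, this follows from $\chi(v)\geq 1$. Otherwise $\sigma(v)\geq-1+j(v)\geq 1$.

\smallskip
\noindent\emph{Step 2: there are few roots.} For $u\in\Lambda$, take $y$ and $y'$ from Lemma \ref{local}.\textit{(ii)}. Assign to $u$ the set $\{y\}$ if $\inn(y)\geq 3$, and $\{y,y'\}$ otherwise. The assigned players have no partner, so each is a tree of $F$ by herself. Their values of $\chi$ add up to at least $2$.

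Since $u$ is ordinary, the assigned players are outside $X_0$, and each sponsors exactly one link. Following links from any of them, $u$ is the first player reached who has a partner. So the sets assigned to different members of $\Lambda$ are disjoint.

By Step 1, $\sum_{v\in V}\chi(v)$ is then at least $2|\Lambda|$, and also at least the number of roots. By \eqref{bonus}, it is at most $|\Lambda|+\Delta^{O(1)}$. Hence $\Lambda$ has few members, there are few roots, and the right side of \eqref{bonus} is $\Delta^{O(1)}$.

\smallskip
\noindent\emph{Step 3: levels.} Let $n_\ell$ be the number of players of $V$ at level $\ell$, so that $n_0=0$ and $n_1=2$. For $\ell\geq 1$, let $U$ be the set of players of $V$ at levels greater than $\ell$. By Lemma \ref{forest}, $U$ contains the descendants of its members, and no player at level $\ell+1$ has a parent in $U$. So the sum of $\chi$ over $U$ is the sum of $\sigma$ over the players of $U$ who have no parent in $U$. By Step 1, each of these terms is non-negative, and is at least $1$ unless the player is the only child of a root. By Step 2,
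\[
n_{\ell+1}-\Delta^{O(1)}\leq\sum_{v\in U}\chi(v)\leq\sum_{v\in U}e(v)+\Delta^{O(1)}.
\]
The last sum is at most the number of direct links that enter $U$. These are sponsored at level $\ell$, so there are at most $n_\ell+\Delta^{O(1)}$ of them. Thus $n_{\ell+1}\leq n_\ell+\Delta^{O(1)}$, uniformly in $\ell$. There are at most $\Delta$ levels, so $|V|\leq\Delta^{O(1)}$.\done

\pf{Proposition \ref{lotf}} If $\alpha>4n$, every equilibrium is a tree \citep{bl,dv}, and there is nothing to prove. So let $\alpha\leq 4n$, and let $H$ be a block. It has at most $n$ members, so Lemma \ref{growth} gives $\Delta\leq 2^{O(\sqrt{\log_2 n})}$. We fix $B$ large enough that $(M\Delta)^4\leq 2^{B\sqrt{\log_2 n}}$. Assumption \ref{price} then implies \eqref{c}. By Lemma \ref{growth} and Proposition \ref{char}, either $\Delta<\Delta_0$ or $2^{\kappa(\log_2\Delta)^2}\leq\Delta^{O(1)}$. So there is an absolute constant $K_0$ that bounds both $\Delta$ and the number of non-connectors in $H$.

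\smallskip
\noindent\emph{Connectors.} Suppose that $m\geq 3$ connectors have the same targets $u$ and $v$, and let $\E f_r=\mu$. Among these connectors other than $r$, choose $x$ to minimize $\PP(t=x)$. Any geodesic that passes through $x$ can be rerouted through another of them. So, by replacing her links with a link to $r$, player $x$ would be at distance at most $1+f_r$ from every destination. Hence $c+\E f_x\leq 1+\mu$.

The probability that $t$ is one of the $m$ connectors is at least $2\PP(t=x)+(m-2)/n$, and $f_u=f_v$ on this event. By \eqref{ident}, $\E f_x\geq\mu+(m-2)/n$. It follows that $m\leq 2+n-\alpha$. Targets are never connectors, so $H$ has at most $K_0+K_0^2(2+\max\{n-\alpha,0\})$ members.

\smallskip
\noindent\emph{Diameter.} Let $v\in H$. Some link of $H$ lies outside the shortest-path tree rooted at $v$, and its sponsor can drop it without moving away from $v$. By (a), $c\leq 8\Delta\,\PP(t\neq v)$. Consider a player whose nearest member of $H$ is $v$, at distance $\ell\geq 2$. By linking to $v$, she would move $\ell-1$ steps closer to $n\PP(t\neq v)$ players. So $(\ell-1)\PP(t\neq v)\leq c$, and $\ell\leq 8\Delta+1$. The diameter of $G$ is therefore at most $18K_0$, which proves \textit{(iii)}.

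\smallskip
\noindent\emph{Number of blocks.} Fix a player $i$, and one geodesic from $i$ to each player. For any block, let $v$ be its member nearest to $i$. We have just seen that $\PP(t\neq v)\geq 1/(9K_0)$, so at least $n/(9K_0)$ of the geodesics use a link of that block. Each geodesic has at most $18K_0$ links, and different blocks share no link. So there are at most $162K_0^2$ blocks. Summing our bounds over the blocks gives \textit{(i)} and \textit{(ii)}, and Corollary \ref{conj} is a special case of \textit{(i)}.\done

\pf{Proposition \ref{tight}} Take two hubs, each of whom sponsors links to $s-1$ leaves of her own. Add $m$ connectors, each of whom links to both hubs. The core has $m+2$ players, and $\alpha=2s$.

A connector has everybody within distance two. With $\ell\geq 2$ links, her cost would be at least $\ell\alpha+2(n-1)-\ell$, which is no less than her current cost. With a single link she saves $\alpha$. Her distance sum then rises by $2s$ if the link goes to a hub, by more if it goes to a leaf, and by $2s+m-3$ if it goes to another connector. With no link she is isolated. So she has no profitable deviation.

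A hub cannot drop a link without isolating a leaf, and leaves sponsor nothing. The gain from adding several links is at most the sum of the gains from adding each one. A new link saves a hub at most $s$ steps. It saves a leaf $2s$ steps if it goes to the other hub, $s+1$ if it goes to a connector, $s+2$ if it goes to a leaf of the other hub, and $1$ otherwise. None of these numbers exceeds $\alpha$.\done

\pf{Corollary \ref{poa}} An equilibrium tree costs less than five times the optimum \citep{fab}. In any other equilibrium, the proof of Proposition \ref{lotf} shows that there are $O(1)$ blocks, each with at most $K_0^2+2n$ links. Fewer than $n$ links lie outside the blocks, and all distances are at most $K$. So the social cost is $O(\alpha n+n^2)$, while every connected network costs at least $(n-1)(\alpha+n)$.\done

\end{document}
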